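# Many-body localization phase transition: The critical flow of the avalanche renormalization group is a discrete cascade

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine rigorously the critical behavior of the strong-randomness renormalization group (RG) of Morningstar, Huse and Imbrie for the many-body localization (MBL) transition, when the bare thermal regions are dilute. The critical flow is not the smooth separatrix obtained earlier by approximate methods. Thermal inclusions instead occur in separate generations. Their lengths are exponentially distributed, with means $L_k$ obeying $L_{k+1}/L_k\simeq 2k$. At distance $2^{-N}$ from the transition, the correlation length satisfies $\ln\xi=N\ln(2N/e)+o(N)$. On the localized side, the decay rate of interactions ends up $\simeq 1/(4N)$ above the avalanche threshold. We also prove that, throughout the MBL phase of this RG, thermal Griffiths regions have a stretched exponential tail whose exponent is exactly their fractal dimension.

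## I. Introduction

Strong-randomness RGs describe a disordered chain near the MBL transition as a sequence of thermal (T) and insulating (I) regions [1,2]. Zhang, Zhao, Devakul and Huse [3] reduced this picture to a solvable coarsening model [4]. They obtained a critical distribution, an exponent $\nu\approx2.5$, and Griffiths regions of fractal dimension $\ln2/\ln3$. The price was an unphysical symmetry between the two phases, and they asked for a more realistic RG that is still tractable.

Goremykina, Vasseur and Serbyn [5] broke the symmetry and proposed a Kosterlitz–Thouless flow (see also [6]). Morningstar and Huse [7] built in the avalanche instability [8]. The most developed analytic theory is that of Morningstar, Huse and Imbrie (MHI) [9], which was later extended [10] and reviewed [11]. MHI wrote down closed functional flow equations and approximated them by flows of two or three parameters. In that approximation the critical flow varies slowly with the logarithm of the cutoff $\Lambda$.

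Here we analyze the MHI functional equations without further approximation. The table compares the results. In it, $x$ is the excess of the decay rate over the avalanche threshold, $x_\infty$ is its final value in the MBL phase, and $2^{-N}$ is the distance from the transition.

| | MHI (approximate) | This work (proved) |
|---|---|---|
| Critical T-block lengths | $\ell^{-2}$ law | separate exponential generations |
| Critical $x(\Lambda)$ | $1/\ln\Lambda$ | $\ln\ln\Lambda/(4\ln\Lambda)$ |
| $1/x_\infty$ | $\sim N\ln N$ | $4N+o(N)$ |
| $\ln\xi$ | $N\ln N$ at leading order | $N\ln(2N/e)+o(N)$ |

We thus confirm MHI's leading correlation length and find the next term, but we obtain a different critical state and a different critical window.

Two ideas that we use are due to MHI. Blocks of length $\Lambda/x$ are made mainly from pairs of blocks of length about $\Lambda$, and deviations from criticality double at each such step. Rigorous convergence results are known for one-species coarsening models [12], but they do not cover this flow.

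Our theorems concern the RG equations, not microscopic spin chains. Theorem 1 also requires the bare value of $x$ to be small.

## II. An avalanche RG

A T block has a length $\ell$. An I block has a deficit $d$, equal to $x$ times its length. This is the size of the smallest T block that can thermalize it. At cutoff $\Lambda$ there are two moves.

- **ITI:** a T block with $\ell=\Lambda$ is absorbed, giving an I block of deficit $d_1-\Lambda+d_2$.
- **TIT:** an I block with $d=\Lambda$ is thermalized, giving a T block of length $\ell_1+\ell_2+m$, where $m=\Lambda/x$.

Following MHI, all I blocks share one running value of $x$. The deficits have density $Qe^{-Q(d-\Lambda)}$. Let $q_\Lambda(\ell)$ be $Q$ times the probability density of T-block lengths, so that $Q=\int_\Lambda^\infty q_\Lambda$. MHI's rates are $r=xq$ and $R=xQ$. In our variables, their Eqs. (12) and (13) read

$$\partial_\Lambda q(\ell)=-Qq(\ell)+(q*q)(\ell-m),\qquad \frac{dx}{d\Lambda}=-\frac{x(1+x)\Lambda q(\Lambda)}{1+\Lambda Q}.\tag{1}$$

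It follows that $Q'=-q(\Lambda)$, so both $Q$ and $x$ are nonincreasing. The second equation simplifies in terms of

$$z=\frac{x}{(1+x)(1+\Lambda Q)},\qquad \frac{d\ln z}{d\Lambda}=-\frac{Q}{1+\Lambda Q}.\tag{2}$$

We start at $\Lambda=0$ with values $x_0$ and $Q_0$. The bare T-block lengths have a density and a positive minimum. We write $P(\ell)$ for the probability that a bare length exceeds $\ell$, and we tune $Q_0$.

The flow is well defined. New T blocks are longer than twice the cutoff, so on $[\Lambda_1,2\Lambda_1]$ the function $Q$ obeys the closed equation $Q'=-q_{\Lambda_1}(\Lambda)\exp(-\int_{\Lambda_1}^\Lambda Q)$. Given $Q$, Eq. (2) determines $x$, and Eq. (1) is an ordinary differential equation in $L^1$.

I blocks are decimated at rate $Q$, and T blocks at rate $-Q'/Q$. Each phase is defined by one of these rates being integrable. The flow is **MBL** if $\int^\infty Q\,d\Lambda<\infty$, and **thermal** if $Q(\infty)>0$. These cases are mutually exclusive.

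**Theorem 1.** *Suppose $P^{-\kappa}$ is convex where $P>0$, for some $\kappa\in(0,1/2)$. For every sufficiently small $x_0$ there is a $Q_c$ such that the flow is MBL for $Q_0<Q_c$ and thermal for $Q_0>Q_c$.*

*(a) At $Q_0=Q_c$ there are lengths $L_k$ such that*

$$\frac{L_{k+1}}{L_k}=2k+O(k^{1/2}),\qquad \frac1{x(\Lambda)}=4k+O(k^{1/2})\quad(L_k\le\Lambda\le L_{k+1}).$$

*Fix $s,t>0$ and let $k\to\infty$. At cutoff $\Lambda=sL_k$ we have $\Lambda Q/x\to4se^{-s}$, and the fraction of T blocks longer than $(s+t)L_k$ tends to $e^{-t}$.*

*(b) Let $|Q_0/Q_c-1|=2^{-N}$ with $N\to\infty$. The flow leaves the critical one at a length $\xi$, defined in Sec. IV, with*

$$\ln\xi=N\ln(2N/e)+O(N^{3/4}\ln N).$$

*On the MBL side, $1/x_\infty=4N+O(N^{3/4})$.*

The hypothesis covers uniform and shifted exponential distributions, and Pareto distributions of finite variance. The proof shows that $Q_c$ is of order $x_0$, so small $x_0$ means that bare T blocks are dilute.

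We will need two exact inequalities. Let $F_\Lambda(\ell)=\int_\ell^\infty q_\Lambda$. A merger that involves a block longer than $\ell$ produces a block longer than $\ell$. Hence, for $\Lambda\le\ell$,

$$\partial_\Lambda F\ge-QF+Q^2-(Q-F)^2=F(Q-F)\ge0.\tag{3}$$

Once $m+2\Lambda\ge\ell$, every merger does so, and $\partial_\Lambda F=Q(Q-F)$. Integrating, and using $Q(\ell)=F_\ell(\ell)$, gives

$$Q(\ell)\ge Q(t_2)\left[1-e^{-(t_2-t_1)Q(t_2)}\right]\quad\text{for } t_1<t_2\le\ell\le\left(2+\frac1{x(t_1)}\right)t_1.\tag{4}$$

**Thermal criterion.** *If $x(\Lambda/2)\le\bar x\le1/20$ and $g=\Lambda Q(\Lambda)\ge10\bar x$, the flow is thermal.*

To see this, apply Eq. (4) with $t_1=\Lambda/2$, $t_2=\Lambda$ and $\ell=\Lambda/2\bar x$. It gives $\ell Q(\ell)\ge g(1-e^{-g/2})/2\bar x\ge2g$. Iterating, $Q(\infty)\ge Q(\Lambda)\prod_{j\ge0}(1-e^{-2^{j-1}g})>0$.

## III. Critical distribution

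### A. One generation

We describe a state in *units* $(L,\epsilon)$ by writing

$$F_\Lambda(\ell)=\frac{4\epsilon}{L}f(\ell/L)\quad(\ell\ge\Lambda),$$

and setting $f=0$ below $\lambda=\Lambda/L$. Our norm is $\|f\|=\int_0^\infty(1+s)|f|\,ds$. A state is *$B$-bounded* if $\lambda\le1/2$, $\sup f\le B$ and $\|f\|\le B$.

One *generation* raises the cutoff to $L\epsilon^{-1/2}$. We write $(f^+,z^+)$ for the resulting state in units $(L/2\epsilon,\epsilon)$, so that $\lambda^+=2\epsilon^{1/2}$. For small $\epsilon$, a generation is close to the map

$$(\mathcal Rf)(s)=2\int_{s/2}^\infty f(t)^2\,dt.$$

This is an integrated form of MHI's relation $r_\Lambda(\Lambda/x)=R_\Lambda^2$. The next lemma, proved in the Appendix, controls the error.

**Lemma 1.** *Let $(f,z)$ and $(\tilde f,\tilde z)$ be $B$-bounded states at the same cutoff and in the same units. Suppose $|z/\epsilon-1|\le B\epsilon$ and $\gamma=|\ln(z/\tilde z)|\le1$, and put $D=\|f-\tilde f\|$. For small $\epsilon$, with $C$ depending only on $B$,*

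$$\|f^+-\tilde f^+-(\mathcal Rf-\mathcal R\tilde f)\|\le C(\epsilon^{1/2}D+\gamma),\tag{5}$$

$$|\ln(z^+/\tilde z^+)-\ln(z/\tilde z)|\le C\epsilon(D+\gamma).\tag{6}$$

*Each of the two states also satisfies*

$$\ln\frac{z^+}{z}=-4\epsilon\!\int\! f+O(\epsilon^{3/2}),\qquad \sup f^+\le2\|f\|+2\!\int\! f^2+C\epsilon.\tag{7}$$

*During the generation $x=z(1+O(\epsilon))$, and above the running cutoff $f$ changes pointwise by $O(\epsilon)$.*

Taking $\tilde f=0$ and $\tilde z=z$ gives $\|f^+-\mathcal Rf\|\le C\epsilon^{1/2}\|f\|$ and $|\ln(z^+/z)|\le C\epsilon\|f\|$. Exchanging the order of integration gives the further bound

$$\Big\|2\int_{s/2}^\infty\varphi\chi\Big\|\le4\sup_s|s\varphi(s)|\;\|\chi\|.\tag{8}$$

**MBL criterion.** *Let $B\ge1$ and $\epsilon=z$. A $B$-bounded state with $\|f\|\le1/64$, and with $\lambda$ and $z$ small enough, is MBL. Its final $z$ is $z(1+O(z))$.*

Indeed, monotonicity gives $\sup sf\le2\|f\|+2\lambda B$. By Eqs. (5) and (8), one generation followed by resetting $\epsilon=z^+$ at least halves $\|f\|$. By Eq. (7), the state remains $B$-bounded. The changes of $\ln z$ therefore sum to $O(z)$. Since $\Lambda Q$ stays bounded, Eq. (2) gives $\int Q<\infty$.

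### B. The limiting map

The map $\mathcal R$ has the fixed point $e_0(s)=e^{-s}$. It commutes with the dilations $U_\theta f(s)=\theta f(\theta s)$.

**Lemma 2.** *There are $c_0,L_0>0$ such that $g(s)=c_0P(L_0s)$ satisfies $\|\mathcal R^kg-e_0\|\to0$.*

*Proof.* Let $M=-f/f'$. Convexity of $f^{-\kappa}$ means $M'\le\kappa$, and it implies

$$f(v+t)\le f(v)\,[1+\kappa t/M(v)]^{-1/\kappa}.$$

Let $M_+$ be the same function for $\mathcal Rf$. With $v=s/2$,

$$M_+(s)=\frac{2\int_v^\infty f^2}{f(v)^2},\qquad M_+'(s)=\frac{M_+(s)}{M(v)}-1.$$

The tail bound gives $M_+(s)\le2M(v)/(2-\kappa)$. Hence $-1\le M_+'\le\kappa/(2-\kappa)$. (This upper bound is a case of the Borell–Brascamp–Lieb theorem [13].) In the same way, $M'\ge-\kappa'$ implies $f(v+t)\ge f(v)[1-\kappa't/M(v)]_+^{1/\kappa'}$, and so $M_+'\ge-\kappa'/(2+\kappa')$.

For $f_k=\mathcal R^kP$ we conclude that $|M_k'|\le C2^{-k}$ and $M_{k+1}(0)/M_k(0)=1+O(2^{-k})$. So $M_k(0)$ has a positive finite limit $M_\infty$. By the two tail bounds and dominated convergence, $f_k(s)/f_k(0)\to e^{-s/M_\infty}$ in norm.

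Next, $f_{k+1}(0)=f_k(0)^2M_{k+1}(0)$. Thus $\alpha_k=\ln[f_k(0)M_k(0)]$ obeys $\alpha_{k+1}=2\alpha_k+O(2^{-k})$. Multiplying $P$ by $c$ shifts $\alpha_k$ by $2^k\ln c$, so one choice of $c$ makes $\alpha_k\to0$. A dilation then sets $M_\infty=1$. ∎

This also locates the MHI solution. The family $(1+\kappa s)^{-1/\kappa}$ is preserved by $\mathcal R$ up to scale and amplitude, with $\kappa\mapsto\kappa/(2-\kappa)$. The exponential, $\kappa=0$, is stable within this family. The value $\kappa=1$ is unstable, and it corresponds to MHI's $\ell^{-2}$ law.

More precisely, their separatrix $\Lambda Q=x$ is the fixed point $f=1/(4s)$. There the perturbation $s^{-1+i\omega}$ is multiplied by $2^{1-i\omega}/(1-i\omega)$. Every log-periodic modulation with $|\omega|<\sqrt3$ therefore grows. An ansatz that varies slowly in $\ln\Lambda$ discards these modes.

### C. Stability of the exponential

The linearization of $\mathcal R$ at $e_0$ is $\mathcal L\varphi(s)=4\int_{s/2}^\infty e^{-t}\varphi(t)\,dt$. It has eigenvalue 2 on $e_0$. It has eigenvalue 1 on $e_1=(1-s)e^{-s}$, which generates dilations.

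**Lemma 3.** *There are bounded linear functionals $a$ and $b$ such that, in norm,*

$$\mathcal L^n\varphi=2^na(\varphi)e_0+b(\varphi)e_1+O(2^{-n}\|\varphi\|).$$

*Proof.* Let $\|\varphi\|=1$. Then $\mathcal L\varphi=O(e^{-s/2})$. Next, $\mathcal L^2\varphi$ and its derivative are $O(e^{-3s/4})$. Finally, $G=e^s\mathcal L^3\varphi$ and its first two derivatives are $O(e^{s/8})$.

On $G$, the operator acts as $G(s)\mapsto2\langle G((s+E)/2)\rangle$, where $E$ is a unit exponential variable. After $n$ steps this gives $2^n\langle G(S_n+2^{-n}s)\rangle$, with $S_n=\sum_{j=1}^n2^{-j}E_j$ and independent $E_j$.

Write $S_\infty=S_n+2^{-n}S'$, where $S'$ is independent of $S_n$ and has mean 1. Taylor expansion about $S_n$ yields

$$2^n\langle G(S_\infty)\rangle+(s-1)\langle G'(S_\infty)\rangle+O\big(2^{-n}(1+s^2)e^{s/8}\big).$$

Multiplying by $e^{-s}$ proves the claim. ∎

Decompose $\varphi=a(\varphi)e_0+b(\varphi)e_1+\varphi^\perp$, and introduce the equivalent norm

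$$|\varphi|_*=|a(\varphi)|+|b(\varphi)|+\sup_{n\ge0}(3/2)^n\|\mathcal L^n\varphi^\perp\|.$$

In this norm $\mathcal L$ does not expand $\ker a$, and it contracts $\ker a\cap\ker b$ by $2/3$.

We need two elementary estimates. First, directly from the formula for $\mathcal L$,

$$\|(U_\theta-1)\mathcal L\varphi\|\le C|\theta-1|\,\|\varphi\|.\tag{9}$$

Second, suppose $f$ is bounded, vanishes below $\lambda$, is nonincreasing above $\lambda$, and has $\|f-e_0\|\le\sigma\ll1$. Then

$$\sup_s s|f(s)-e^{-s}|\le C\sigma^{1/2}.\tag{10}$$

For $s\le2\sigma^{1/2}$ this follows from boundedness. For larger $s$, note that $\lambda=O(\sigma)$, and bracket $f(s)$ between its averages over the two adjacent intervals of length $\sigma^{1/2}s$.

### D. The flow near the exponential

Fix $K=200$ and $B=4K^2$. Call a state *regular* if $\epsilon=z$, $\sup f\le B$, and

$$f=A(e_0+\psi),\qquad a(\psi)=b(\psi)=0,$$

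with $z$ and $\sigma=|\psi|_*$ below small absolute thresholds.

Note that $U_\theta e_0=e_0+(\theta-1)e_1+O((\theta-1)^2)$. So for any state $A(e_0+O(\sigma))$, the intermediate value theorem gives a dilation by $1+O(\sigma)$ that makes $b$ vanish.

**Lemma 4.** *A regular state with $1/K\le A\le K$ is regular again one generation later, in suitable units $(L',z')$. With $\varrho=\sigma^{3/2}+z^{1/2}$,*

$$\sigma'\le\tfrac34\sigma+Cz^{1/2},\qquad \ln A'=2\ln A+O(\varrho),$$

$$\frac{L'}{L}=\frac{1+O(\varrho)}{2z},\qquad \frac1{z'}=\frac1z+4A+O(\sigma+z^{1/2}).\tag{11}$$

*Proof.* Equations (5), (8) and (10) give $f^+=A^2(e_0+\mathcal L\psi+O(\varrho))$. In units $(\theta L/2z,z^+)$ the state is $(z/z^+)U_\theta f^+$. By Eq. (9), this equals

$$A^2\Big(e_0+(\theta-1)e_1+\mathcal L\psi+O\big(\varrho+|\theta-1|\sigma+|\theta-1|^2\big)\Big).$$

Since $b(\mathcal L\psi)=0$, some $\theta=1+O(\varrho)$ makes $b$ vanish. Then $\psi'=\mathcal L\psi+O(\varrho)$, and the first three relations follow. Equation (7) gives the fourth, and also the bound on the supremum. ∎

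A regular state with $A<1/K$ has $\|f\|<3/K<1/64$, so it is MBL. A regular state with $A>K$ has $f(1)\ge\int_1^2f>40$. By Eq. (3), it meets the thermal criterion at $\Lambda=L$. So a regular flow either enters one of the two phases or stays in the window $1/K\le A\le K$ forever.

### E. The critical trajectory

In units $(L_0,z_0)$ the bare state is $f_0=cg$, with $c$ proportional to $Q_0/z_0$. The two criteria give $c_1<c_2$, depending only on $P$, such that $c\le c_1$ is MBL and $c\ge c_2$ is thermal.

Choose $k_0$ so large that $\mathcal R^{k_0}g$ is very close to $e_0$. Then choose $x_0$ small. Apply Lemma 1 for $k_0$ generations with $\epsilon=z_0$, using Eq. (7) to bound the suprema. For $c,\tilde c\in[c_1,c_2]$, induction with Eq. (8) gives

$$f_{k_0}=c^{2^{k_0}}\mathcal R^{k_0}g+O(z_0^{1/2}),$$

$$\tilde f_{k_0}-f_{k_0}=\big(\tilde c^{\,2^{k_0}}-c^{2^{k_0}}\big)\mathcal R^{k_0}g+O\big(z_0^{1/2}|\tilde c-c|\big),\tag{12}$$

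together with $\gamma=O(z_0|\tilde c-c|)$. After a small change of units, each such state is either regular and inside the window, or already meets one of the criteria.

If a flow leaves the window, it meets a criterion with room to spare after finitely many generations. By Lemma 1, all nearby values of $c$ then lie in the same phase. The interval $[c_1,c_2]$ is connected, so some value $c_*$ stays in the window forever.

Along this trajectory, Eq. (11) shows that $1/z_k$ grows by at least $1/K$ per generation. Hence $z_k=O(1/k)$ and $\sigma_k=O(k^{-1/2})$. Because $\ln A_k$ stays bounded while its recursion doubles it,

$$|\ln A_k|\le C\sum_{j\ge0}2^{-j}\varrho_{k+j}=O(k^{-1/2}).$$

Returning to Eq. (11), we obtain

$$\|f_k-e_0\|=O(k^{-1/2}),\quad \frac1{z_k}=4k+O(k^{1/2}),\quad \ln L_k=k\ln\frac{2k}e+O(k^{1/2}).\tag{13}$$

The same inequalities make $\|f_k-e_0\|$ as small as we wish for all $k\ge k_0$, by our choice of $k_0$ and $x_0$.

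Equation (10) gives pointwise convergence of $f_k$ for $s>0$. With the last sentence of Lemma 1, this proves Theorem 1(a) for $c_*$. In particular $x\simeq\ln\ln\Lambda/(4\ln\Lambda)$.

At the start of each generation, $\Lambda Q/x=O(\lambda_k)\to0$. So this ratio oscillates forever between $0$ and $4/e$, instead of tending to 1.

## IV. Correlation length

It remains to show that $c_*$ is unique and to find how nearby flows leave it. We use a standard invariant-cone argument.

Take $\tilde c\ne c_*$, and describe its flow at the cutoffs, and in the units, of the critical one. Write

$$\tilde f_k-f_k=a_ke_0+v_k,\qquad a(v_k)=0,$$

and let $D_k$ and $\gamma_k$ be as in Lemma 1.

Fix a small $\beta$, and then $\eta\ll\beta^2$. Choose $k_0$ and $x_0$ so that $\|f_k-e_0\|$ and $z_k^{1/2}$ are much smaller than $\beta\eta$. Let $n$ be the first $k\ge k_0$ with $|a_k|\ge\eta$, and **define $\xi=L_n$**.

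For $k<n$, we apply Eqs. (5), (6) and (8)–(10) to the identity $\mathcal R\tilde f-\mathcal Rf=2\int_{s/2}^\infty(\tilde f+f)(\tilde f-f)$. This gives

$$\tilde f_{k+1}-f_{k+1}=\mathcal L(\tilde f_k-f_k)+O(\omega_kD_k+\gamma_k),\qquad \gamma_{k+1}\le\gamma_k+Cz_k(D_k+\gamma_k),\tag{14}$$

where $\omega_k=(\|f_k-e_0\|+D_k+z_k^{1/2})^{1/2}$. Equation (7) keeps $\tilde f_k$ bounded by $B$.

By Eq. (12), the inequalities

$$|v_k|_*\le\beta|a_k|,\qquad \gamma_k\le z_k^{1/2}|a_k|\tag{15}$$

hold at $k_0$, and $a_{k_0}$ is a bounded positive multiple of $\tilde c-c_*$, with a factor bounded away from zero.

Suppose Eq. (15) holds at some $k<n$. Then $\omega_k=O(\eta^{1/2})\ll\beta$, and Eq. (14) gives

$$a_{k+1}=2a_k(1+O(\omega_k)),\quad |v_{k+1}|_*\le(\beta+C\omega_k)|a_k|,\quad \gamma_{k+1}\le(z_k^{1/2}+Cz_k)|a_k|.$$

So Eq. (15) holds at $k+1$. The coefficient $a_k$ therefore keeps its sign and grows geometrically, and $n$ is finite.

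If $n>k_0$, then $\eta\le|a_n|\le3\eta$. In its own units, the second flow is now regular, with $A=1+a_n+O(\beta\eta)$ and $\sigma=O(\beta\eta)$. The errors in the recursion for $\ln A$ are much smaller than $\eta$. So $A$ leaves the window within $O(\ln\eta^{-1})$ further generations, upward if $a_n>0$ and downward if $a_n<0$. If $n=k_0$, the same conclusion follows directly from Eq. (12).

Thus every $\tilde c>c_*$ is thermal and every $\tilde c<c_*$ is MBL. This proves that the transition is sharp.

Finally, $D_k\le C\eta(2/3)^{n-k}$, so Eq. (13) gives $\sum_{k<n}\omega_k=O(n^{3/4})$. Consequently

$$\ln|a_n/a_{k_0}|=n\ln2+O(n^{3/4}),\qquad\text{so}\qquad n=N+O(N^{3/4}).$$

Inserting this in Eq. (13) gives the formula for $\xi$.

On the MBL side, $\tilde z_n=z_n(1+O(z_n^{1/2}))$ by Eq. (15). The remaining generations change it by a factor $1+O(z_n)$. Hence $1/x_\infty=4N+O(N^{3/4})$, which completes the proof of Theorem 1. ∎

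The effective exponent is therefore

$$\nu_{\rm eff}\equiv\frac{\ln\xi}{N\ln2}=\log_2N-\log_2\frac e2+o(1).$$

To keep the flow critical down to a given $x$, the bare parameter must be tuned to an accuracy $2^{-(1+o(1))/(4x)}$. This is parametrically finer than MHI's estimate $\exp[-1/(x\log_2x^{-1})]$.

## V. Fractal Griffiths regions

The Cantor-set construction of Ref. [3], adapted to avalanches in Ref. [7], assigns to large thermal inclusions the dimension

$$d_f=\frac{\ln2}{\ln\Gamma},\qquad \Gamma=2+\frac1{x_\infty}.$$

This reduces to $\ln2/\ln3$ at $x_\infty=1$.

Whether $d_f$ also governs the probability of these inclusions has been less clear. The two exponents differed in the simulations of Ref. [7], while Refs. [9,10] argued approximately that they agree for small $x$. For Eq. (1) we can settle the question at any $x$.

The density of surviving T blocks is proportional to $Q\exp(-\int_0^\Lambda Q)$. In the MBL phase it is therefore comparable to $Q$.

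**Theorem 2.** *Suppose the bare T-block lengths have a finite exponential moment and the flow is MBL, with $x_0$ arbitrary. Then $x_\infty>0$, and there are $\alpha,C>0$ such that for large $\Lambda$*

$$e^{-C\Lambda^{d_f}}\le Q(\Lambda)\le e^{-\alpha\Lambda^{d_f}}.$$

*Proof.* Since $Q$ is monotone and integrable, $\Lambda Q\to0$. Equation (2) then gives $x_\infty>0$, and so $m\le(\Gamma-2)\Lambda$.

For the upper bound, take $\ell_1,\ell_2\ge\Lambda$ and put $\ell=\ell_1+\ell_2+(\Gamma-2)\Lambda$. Then

$$\ell\le\Gamma\ell_1\ell_2/\Lambda,\qquad \ell^{d_f}\le\ell_1^{d_f}+\ell_2^{d_f}.$$

The second inequality is an equality at $\ell_1=\ell_2=\Lambda$, and its right side grows faster in each $\ell_i$. It follows that $W_\alpha=\int\ell^2e^{\alpha\ell^{d_f}}q\,d\ell$ satisfies

$$W_\alpha'\le\Gamma^2W_\alpha^2/\Lambda^2.$$

So $W_\alpha$ stays bounded if $\Gamma^2W_\alpha(\Lambda_1)<\Lambda_1$ for some $\Lambda_1$.

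For $\alpha=0$ we also have $W_0'\le3m^2Q^2+6QW_0$. This gives $W_0=o(\Lambda)$, so a suitable $\Lambda_1$ exists.

To pass to $\alpha>0$, consider $I_\alpha=\int(e^{\alpha\ell}-1)q\,d\ell$. On $[0,\Lambda_1]$ it obeys $I_\alpha'\le e^{\alpha\Gamma\Lambda_1}(I_\alpha+Q_0)^2-Q_0^2$, so it stays finite for small $\alpha$. By dominated convergence, the condition at $\Lambda_1$ persists for some $\alpha>0$. The upper bound now follows from $Q\le W_\alpha\Lambda^{-2}e^{-\alpha\Lambda^{d_f}}$.

For the lower bound, start at a large $t_0$ and define

$$t_{j+1}=\left(2+\frac1{x(t_j-1)}\right)(t_j-1).$$

Equation (4) shows that $Q$ never vanishes, and that $Q(t_{j+1})\ge Q(t_j)^2/2$. Hence $Q(t_j)\ge e^{-C2^j}$.

The upper bound and Eq. (2) give $x(t)-x_\infty=O(1/t)$. Thus $t_{j+1}/t_j=\Gamma(1+O(1/t_j))$, and $t_j$ is comparable to $\Gamma^j$. Since $2^j=(\Gamma^j)^{d_f}$ and $Q$ is monotone, the lower bound follows. ∎

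When both theorems apply, the stretching exponent vanishes at the transition as $d_f\simeq\ln2/\ln(4N)$.

## VI. Conclusions

For dilute bare inclusions, the avalanche RG has a sharp transition whose critical state is a cascade. Each generation of exponentially distributed thermal blocks raises $1/x$ by 4 and produces a new generation that is about $1/(2x)$ times longer. The asymptotic constants do not depend on the bare distribution. The $\ell^{-2}$ law is an unstable fixed point of the generation map, and these flows do not approach it.

Two questions remain open. First, we have kept MHI's approximation of a spatially uniform $x$, and have not treated the full RG of Ref. [7].

Second, we have not proved that critical flows starting from $x_0$ of order one join the cascade. A heuristic estimate suggests that they do so only late. An unstable modulation must fit within one generation, which requires roughly $2\pi/\ln(1/x)<\sqrt3$, or $x$ below a few percent. The smooth separatrix could then describe a very long transient.

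## Appendix: Proof of Lemma 1

Set $L=1$ and $\tau=\epsilon^{-1/2}$, and let $u,t\in[\lambda,\tau]$. Write $q_t=4\epsilon p_t$. Let $f_t$ be the tail of $p_t$, and put $h(t)=f_t(t)$. For $\ell\ge t$, Eq. (1) integrates to

$$f_t(\ell)=E(\lambda,t)f(\ell)+4\epsilon\int_\lambda^tE(u,t)H_u(\ell)\,du,\tag{A1}$$

where

$$E(u,t)=e^{-4\epsilon\int_u^th},\qquad H_u(\ell)=(p_u\otimes p_u)\{m(u)+\ell_1+\ell_2>\ell\}.$$

In these units, the norm of the next generation is $|\varphi|_w=\int w|\varphi|\,d\ell$, with $w=1+2\epsilon\ell$.

**1. Bounds for either solution.** Monotonicity gives $s^2f(s)\le\frac83\|f\|$ for $s\ge1$. Hence $(1+s)^2f\le11B$.

Equations (3) and (A1) give $0\le f_t-f\le4\epsilon\int_\lambda^th^2$. So $\int h^2\le2\int f^2+32\epsilon^2\tau(\int h^2)^2$, and continuity in the upper limit yields $\int h^2\le C$. Therefore

$$0\le f_t-f\le C\epsilon,\qquad(1+t)^2h\le C,\qquad\int_\lambda^\tau(1+t)h\,dt\le C.\tag{A2}$$

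It follows that $E=1-O(\epsilon)$. By Eq. (2),

$$m(u)=u\left[\frac1{z(u)(1+4\epsilon uh)}-1\right]=\frac uz\,(1+O(\epsilon)).\tag{A3}$$

These bounds prove the last sentence of the lemma. They also prove Eq. (7), because $\int_\lambda^\tau h=\int f+O(\epsilon^{1/2})$ and $\sup f^+=h(\tau)/2\epsilon\le f(\tau)/2\epsilon+2\int h^2$.

The first two moments of $p_t$ obey $\mu_1'\le4\epsilon(mh^2+2h\mu_1)$ and $\mu_2'\le12\epsilon(m^2h^2+2h\mu_2)$. Hence $\mu_1\le C$ and $\mu_2\le C/\epsilon$.

Now split $H_u=h(u)^2\,\mathbf 1_{\ell<m(u)}+X_u$. With $S=\ell_1+\ell_2$,

$$|X_u|_w=\iint\big[S(1+2\epsilon m)+\epsilon S^2\big]\,dp_u\,dp_u\le C(1+u)h.$$

In particular, $\epsilon\int|H_u|_w\,du\le C$.

**2. Differences of the source term.** Let $\Delta$ denote the first solution minus the second, and let a bar denote their sum. Define

$$J=\int_\lambda^\tau|\Delta h|,\qquad V=\sup_t\int_t^\infty w|\Delta f_t|,\qquad Y=J+V.$$

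Then $|\Delta E|\le4\epsilon J$. The difference $\Delta\ln z(t)$ changes from its initial value by at most $4\epsilon J$. From Eq. (A3),

$$|\Delta m(u)|\le C(u/\epsilon)\big(\gamma+\epsilon J+\epsilon u|\Delta h(u)|\big).$$

Write $\Delta H_u=\Delta(h^2)\mathbf 1_{\ell<m(u)}+Z_u$, where $m$ belongs to the first solution. The remainder $Z_u$ has two parts.

The first part comes from changing $m$ at fixed $\tilde p_u$. Its $w$-norm is at most $C|\Delta m|[(1+u)\bar h^2+\epsilon\bar h]$. By Eq. (A2), its contribution to $\epsilon\int|Z_u|_w\,du$ is at most $C(\gamma+\epsilon J)$.

The second part is the change in $X_u$ at fixed $m$. Test it against $\phi'$, where $|\phi'|\le w$, and define

$$\chi(\ell)=\int\big[\phi(m+\ell+\ell_2)-\phi(m)\big]\,d\bar p_u(\ell_2).$$

By symmetry and an integration by parts, the result of the test is

$$\int\chi\,d(\Delta p_u)=\chi(u)\Delta h(u)+\int_u^\infty\chi'\,\Delta f_u.$$

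The moment bounds give $|\chi(u)|\le C(1+u)$ and $|\chi'|\le C[(1+u)\bar h+\epsilon]\,w$. So this part contributes at most $C(\epsilon\tau J+\epsilon V)$. Altogether,

$$\epsilon\int_\lambda^\tau|Z_u|_w\,du\le C(\gamma+\epsilon^{1/2}Y).\tag{A4}$$

Since $u(1+u)\bar h\le C$, we also have

$$\epsilon\int_\lambda^\tau\big|\Delta(h^2)\mathbf 1_{\ell<m(u)}\big|_w\,du\le C\int u(1+u)\bar h\,|\Delta h|\le CJ.\tag{A5}$$

**3. Closing the estimate.** Subtracting the two copies of Eq. (A1) gives

$$\Delta f_t(\ell)=\Delta f(\ell)+4\epsilon\int_\lambda^t\Delta(h^2)\mathbf 1_{\ell<m(u)}\,du+\rho_t(\ell).\tag{A6}$$

The remainder $\rho_t$ collects the terms containing $Z_u$, $1-E$ or $\Delta E$. Bound each of them in absolute value and extend its $u$-integral to $\tau$. This gives $|\rho_t|\le\rho$ for a single function $\rho$, independent of $t$, with

$$|\rho|_w\le C(\epsilon D+\gamma+\epsilon^{1/2}Y).$$

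Setting $\ell=t$ in Eq. (A6) and integrating over $t$ yields

$$\int_\lambda^\tau|\Delta h-\Delta f|\le C\epsilon\tau J+|\rho|_w.\tag{A7}$$

Equations (A5) and (A6) also give $V\le D+CJ+|\rho|_w$. Together these imply $Y\le C(D+\gamma)+C\epsilon^{1/2}Y$. Hence $Y\le C(D+\gamma)$, which proves Eq. (6).

**4. The limiting map.** Take $t=\tau$ in Eq. (A6), and restrict to $\ell>\tau$. Each of the following changes costs at most $C(\epsilon^{1/2}D+\gamma)$ in the $w$-norm.

1. Drop $\rho_\tau$. Also drop $\Delta f$, whose norm on $\ell>\tau$ is at most $(\tau^{-1}+2\epsilon)D$.
2. Replace $m(u)$ by $u/\epsilon$. They differ by $O(u)$, so the cost is at most $C\epsilon J$.
3. Replace $\Delta(h^2)$ by $\Delta(f^2)$. Their difference is $\bar h(\Delta h-\Delta f)+(\bar h-\bar f)\Delta f$, which is integrated against $4u(1+u)$. Equations (A2) and (A7) bound the result.
4. Extend the $u$-integral to infinity. The cost is at most $C\int_\tau^\infty|\Delta f|\le CD/\tau$.

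What remains is $4\epsilon\int_{\epsilon\ell}^\infty\Delta(f^2)$. In the new units this equals $\mathcal Rf-\mathcal R\tilde f$ on $s>2\epsilon^{1/2}$. On the remaining interval $s<2\epsilon^{1/2}$, the function $\mathcal Rf-\mathcal R\tilde f$ is bounded by $CD$, so its norm there is at most $C\epsilon^{1/2}D$. This proves Eq. (5). ∎
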